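\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Bochner-flat Bergman metrics]{Bochner-flat Bergman metrics and Yau's conjecture on Bergman--Hartogs domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded domain in $\mathbb C^n$, $n\ge2$, whose Bergman metric has vanishing Bochner tensor is biholomorphic to the ball less a negligible set. This removes the Einstein condition from Lu's uniformization theorem. We also prove Yau's conjecture on Bergman--Einstein metrics for Bergman--Hartogs domains over an arbitrary bounded pseudoconvex base.
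\end{abstract}

\maketitle

\section{Bochner-flat Bergman metric}

Let $\Omega\subset\mathbb C^n$ be a bounded domain, with no condition on its boundary. We denote by $K_\Omega$ its Bergman kernel on the diagonal and by $\omega_\Omega=i\partial\bar\partial\log K_\Omega$ its Bergman metric, with components $g_{j\bar k}$. For $n\ge2$ the \emph{Bochner tensor} is the totally trace-free part of the curvature:
\[
\begin{split}
B_{i\bar jk\bar l}={}&R_{i\bar jk\bar l}
-\frac{g_{i\bar j}R_{k\bar l}+g_{k\bar j}R_{i\bar l}+g_{i\bar l}R_{k\bar j}+g_{k\bar l}R_{i\bar j}}{n+2}\\
&+\frac{S\,(g_{i\bar j}g_{k\bar l}+g_{k\bar j}g_{i\bar l})}{(n+1)(n+2)},
\end{split}
\]
where $R_{i\bar j}$ is the Ricci tensor and $S$ is its trace. A K\"ahler metric has constant holomorphic sectional curvature exactly when it is both Einstein and \emph{Bochner-flat} ($B=0$).

Lu \cite{Lu} proved that $\Omega$ is biholomorphic to $\mathbb B^n$ if $\omega_\Omega$ is complete and has constant holomorphic sectional curvature. Completeness was removed through the work of Dong--Wong \cite{DW}, Huang--S.-Y.~Li \cite{HL} and Ebenfelt--Treuer--Xiao \cite{ETX}. The conclusion then holds up to a \emph{negligible} set, that is, a closed null set across which all square integrable holomorphic functions extend. Locally symmetric Bergman metrics are treated in \cite{LP,ETX}.

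One may ask what each of the two curvature conditions gives by itself. For the Einstein condition, Yau \cite{Yau} conjectured that a bounded pseudoconvex domain with a complete Bergman--Einstein metric is homogeneous. This is now proved for smooth boundaries \cite{HX,HHL,HHLS}, while a counterexample in $\mathbb C^4$ has been proposed by Bakkacha (see \cite[\S1.1]{HHLS}). To our knowledge, the question for the Bochner condition has remained open. It is not a local question, since Bochner-flat metrics depend on $n+1$ parameters and most of them have nonconstant scalar curvature \cite{Br}. We answer it as follows.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a bounded domain. The Bochner tensor of $\omega_\Omega$ vanishes on a nonempty open set if and only if $\Omega$ is biholomorphic to $\mathbb B^n\setminus P$ for a negligible set $P$.
\end{theorem}

For $m\ge1$ and $s>0$, the \emph{Bergman--Hartogs domain} over $\Omega$ is
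\[
\Omega_{m,s}=\{(z,w)\in\Omega\times\mathbb C^m:\ |w|^2<K_\Omega(z)^{-s}\}.
\]
Mossa \cite{Mo} studied Yau's conjecture for these domains when the base is homogeneous, in which case their Bergman kernel is explicit. We settle it for every base.

\begin{theorem}\label{hartogs}
Let $\Omega\subset\mathbb C^n$, $n\ge1$, be a bounded pseudoconvex domain, and let $m\ge1$, $s>0$. The Bergman metric of $\Omega_{m,s}$ is complete and Einstein if and only if $\Omega$ is biholomorphic to $\mathbb B^n$ and $s=1/(n+1)$. In that case $\Omega_{m,s}$ is biholomorphic to $\mathbb B^{n+m}$. If $n+m\ge3$, the Einstein condition can be weakened to constant scalar curvature.
\end{theorem}

Both theorems come from a statement about weighted kernels. Let $M$ be a connected complex manifold of dimension $n\ge1$ with a continuous positive volume form, and let $E\to M$ be a holomorphic line bundle with a continuous Hermitian metric. Let $\mathcal H$ be the Hilbert space of square integrable holomorphic sections. In a local frame we put $K=\sum|f_j|^2$, where the $f_j$ represent an orthonormal basis, and $\omega=i\partial\bar\partial\log K$.

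We call a real analytic K\"ahler form $i\partial\bar\partial\varphi$ \emph{spherical} if the hypersurface $\{\Re z_0=\varphi(z)\}$ is locally biholomorphic to $\partial\mathbb B^{n+1}$. Webster \cite{We} identified the Chern--Moser tensor of this hypersurface with the Bochner tensor. By \cite{CM}, spherical therefore means Bochner-flat when $n\ge2$. We write
\[
\omega_-^{p}=-i\partial\bar\partial\log(1-|z|^2)\ \text{ on }\mathbb B^p,
\qquad
\omega_+^{q}=i\partial\bar\partial\log(1+|z|^2)\ \text{ on }\mathbb P^q .
\]

\begin{theorem}\label{weighted}
Suppose that $K>0$ and that $\omega$ is a spherical K\"ahler form on a nonempty open set $U\subset M$. Then some nonempty open subset of $(U,\omega)$ is holomorphically isometric to an open subset of flat $\mathbb C^n$ or of
\[
\bigl(\mathbb B^p\times\mathbb P^q,\ c\,(\omega_-^p+\omega_+^q)\bigr),\qquad p+q=n,\quad p,q\ge0,\quad c>0 .
\]
If $M$ is a bounded domain in $\mathbb C^n$, only $(\mathbb B^n,c\,\omega_-^n)$ occurs.
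\end{theorem}

\begin{remark}
It matters that the norm of $\mathcal H$ is an integral; an isometric immersion into $\mathbb P^\infty$ is not enough. On $\{|z|<1/2\}$ let
\[
K=1+|z|^2+2|z|^4+5|z|^6+\cdots
\]
be the solution of $K^{-1}+|z|^2K=1$, whose coefficients are the Catalan numbers. It is a sum of squares of moduli of holomorphic functions. The map $(z_0,z)\mapsto(e^{-z_0/2},e^{z_0/2}z)$ shows that $i\partial\bar\partial\log K$ is spherical. This $U(n)$-invariant metric is not in the above list, because $K$ is neither $e^{\alpha|z|^2}$ nor $(1+\alpha|z|^2)^\beta$.
\end{remark}

There are two steps in the proof of Theorem \ref{weighted}. In Section \ref{sec:tube} we write $\log K$ locally as a convex function $\psi$ whose graph lies on one of three explicit convex hypersurfaces. We then continue $\mathcal H$ to the tube over the whole domain of $\psi$, and show that $M$, less a divisor, develops into that tube. In Section \ref{sec:rigid} a peak function argument shows that the graph has no vertical tangent plane. What remains is a question about entire functions of one variable.

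\section{Continuation of the Bergman space to a tube}\label{sec:tube}

Throughout this section the hypotheses of Theorem \ref{weighted} are in force. For $X=(X_0,\dots,X_n)\in\mathbb R^{n+1}$ we consider the functions
\[
\begin{array}{lll}
\mathrm{(E)}& F=\sum_{j=0}^n e^{X_j}-1,&\\[4pt]
\mathrm{(L)}& F=\sum_{j=1}^n e^{X_j}-\cos X_0,& |X_0|<\pi/2,\\[4pt]
\mathrm{(P)}& F=\sum_{j=1}^l e^{X_j}+\sum_{j=l+1}^nX_j^2-X_0,& 0\le l\le n.
\end{array}
\]
In each case $C=\{F<0\}$ is convex. Its boundary is connected and real analytic, with $dF\ne0$ and positive definite second fundamental form. These boundaries are the bases of the spherical tubes of Dadok and Yang \cite{DY}.

Let $v\in\mathbb R^{n+1}$ satisfy $dF(v)<0$ at some point of $\partial C$. Put
\[
\widehat D=C+\mathbb Rv,\qquad \Psi(X)=\inf\{\tau:\ X+\tau v\in C\}\quad(X\in\widehat D).
\]
Since $-v$ is not a recession direction of $C$, the function $\Psi$ is finite. A line that meets $C$ crosses $\partial C$ transversally, so $\Psi$ is real analytic. Also $\Psi(X+tv)=\Psi(X)-t$. We fix a linear complement $W\cong\mathbb R^n$ of $\mathbb Rv$ and set
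\[
D=\widehat D\cap W,\qquad \psi=\Psi|_D,\qquad T=D+i\mathbb R^n .
\]
Then $D$ is open and convex, and the Hessian of $\psi$ is positive definite.

The next lemma is a version of the known local description of Bochner-flat metrics as quotients of the sphere \cite{We,Br}.

\begin{lemma}\label{normal}
There are $F$ and $v$ as above, a point $o\in U$, and holomorphic coordinates $\eta$ and a frame of $E$ near $o$, such that $a:=\eta(o)\in D$ and
\begin{equation}\label{eq:local}
K=e^{\psi(\Re\eta)}\quad\text{near }o.
\end{equation}
\end{lemma}

\begin{proof}
Map a piece of $\Sigma=\{\Re z_0=\log K\}$ biholomorphically into $\partial\mathbb B^{n+1}$. The pseudoconvex side $\{\Re z_0>\log K\}$ goes into the ball. By the Poincar\'e--Alexander theorem, the image $Y$ of $i\,\partial/\partial z_0$ generates a group of automorphisms of the ball. By Brouwer's theorem, $Y$ has a zero in the closed ball.

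Suppose that $Y$ has an interior zero. After an automorphism, $Y=i\sum_{j=0}^n\alpha_ju_j\partial_{u_j}$ with real $\alpha_j$. We put $\zeta_j=2\log u_j$, which leads to (E).

Otherwise we send the zero to infinity in the model $\{\Re u_0>|u'|^2\}$, where $u'=(u_1,\dots,u_n)$. Then
\[
Yu_0=2\delta u_0+2\langle u',\beta\rangle+i\gamma,\qquad Yu'=(\delta+A)u'+\beta,
\]
with $\delta,\gamma\in\mathbb R$, $\beta\in\mathbb C^n$ and $A$ skew-Hermitian. We may take $A$ diagonal. Conjugation by Heisenberg translations changes $\beta$ by an arbitrary vector in the range of $\delta+A$.

If $\delta\neq0$, we arrange $\beta=0$, and then $\gamma=0$ by an imaginary translation of $u_0$. We put $\zeta_0=-i\log u_0$ and $\zeta_j=2\log u_j-\log u_0$, which leads to (L).

If $\delta=0$, we order the coordinates so that $\ker A$ is spanned by the last $n-l$ basis vectors. We arrange that $\beta\in\ker A$ and, by a rotation, that $\beta$ is purely imaginary. We put
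\[
\zeta_0=u_0+\sum_{j>l}u_j^2,\qquad \zeta_j=2\log u_j\ \ (1\le j\le l),\qquad \zeta_j=\sqrt2\,u_j\ \ (j>l),
\]
which leads to (P).

In every case we work near a point of $\Sigma$ where no $u_j$ vanishes, and $o$ is its projection to $U$. There $\zeta$ is a coordinate system, the pseudoconvex side is $\{F(\Re\zeta)<0\}$, and each $Y\zeta_j$ is a purely imaginary constant. Thus $\partial/\partial z_0=\sum v_j\,\partial/\partial\zeta_j$ with $v$ real, and $dF(v)<0$ at the chosen point.

Write $\zeta=\tau v+\eta$ with $\eta\in W\otimes\mathbb C$. Then $\eta$ depends only on $z$, and $\tau=z_0+h(z)$ with $h$ holomorphic. Since $\Sigma=\{\Re\tau=\psi(\Re\eta)\}$, we get $\log K+\Re h=\psi(\Re\eta)$. A change of frame removes $h$, and an imaginary translation makes $\eta(o)$ real.
\end{proof}

We now apply Calabi's continuation argument \cite{Ca}.

\begin{lemma}\label{extend}
There is an antiholomorphic map $T\ni\eta\mapsto\sigma_\eta\in\mathcal H$ such that, for every $\sigma\in\mathcal H$, the function $\widehat\sigma(\eta)=\langle\sigma,\sigma_\eta\rangle$ represents $\sigma$ near $o$. The function $e^\psi$ extends to a holomorphic function $k$ on $T$, and
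\begin{equation}\label{eq:k}
\langle\sigma_{\eta'},\sigma_\eta\rangle=k\Bigl(\frac{\eta+\overline{\eta'}}2\Bigr),\qquad |k(\eta)|\le k(\Re\eta).
\end{equation}
\end{lemma}

\begin{proof}
For $\eta$ near $a$, let $\sigma_\eta$ represent evaluation at the point with coordinate $\eta$. By \eqref{eq:local},
\begin{equation}\label{eq:norm}
\|\sigma_\eta\|^2=e^{\psi(\Re\eta)}.
\end{equation}
Let $Q\subset D$ be compact. Any antiholomorphic germ that satisfies \eqref{eq:norm} at a point of $Q+i\mathbb R^n$ obeys there
\[
\|\partial_{\bar\eta}^\alpha\sigma_\eta\|^2=4^{-|\alpha|}(\partial^{2\alpha}e^\psi)(\Re\eta)\le A_Q^{2|\alpha|+2}(\alpha!)^2 ,
\]
because $e^\psi$ is real analytic. Its Taylor series therefore converges on a polydisc whose radius depends only on $Q$, and \eqref{eq:norm} persists on that polydisc. So the germ at $a$ continues along every path in the convex set $T$, and the continuation is single-valued.

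Put $k(\eta)=\langle\sigma_{\bar\eta},\sigma_\eta\rangle$. This function is holomorphic and equals $e^\psi$ on $D$. The identity in \eqref{eq:k} follows from \eqref{eq:norm} by polarization, and the inequality follows from the Cauchy--Schwarz inequality.
\end{proof}

To use the integral that defines the norm of $\mathcal H$, we need to locate almost all of $M$ inside the tube.

\begin{lemma}\label{develop}
There is a proper analytic subset $Z\subset M$, not containing $o$, such that $\eta$ continues to a holomorphic map from the universal cover of $M\setminus Z$ into $T$. Its monodromy consists of translations by $i\Lambda$, where $\Lambda$ is a discrete subgroup of $\mathbb R^n$.
\end{lemma}

\begin{proof}
Let $\rho_0=\sigma_a$, and let $\rho_j,\rho_{jl}\in\mathcal H$ be the first and second derivatives at $a$ of the map $D\ni x\mapsto\sigma_x$. By \eqref{eq:k},
\[
\widehat\rho_0(\eta)=k\bigl((\eta+a)/2\bigr),\qquad
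\widehat\rho_j=\partial_j\widehat\rho_0,\qquad
\widehat\rho_{jl}=\partial_j\partial_l\widehat\rho_0 .
\]
The functions $R_j=\rho_j/\rho_0$ and $R_{jl}=\rho_{jl}/\rho_0-R_jR_l$ are meromorphic on $M$. Near $o$ they satisfy
\[
d\log\widehat\rho_0=\sum_j R_j\,d\eta_j,\qquad dR_j=\sum_lR_{jl}\,d\eta_l,
\]
and $(R_{jl})(o)=\frac14\psi''(a)$ is invertible. Let $M'=M\setminus Z$ be the set where $\rho_0$, $\det(R_{jl})$ and $dR_1\wedge\dots\wedge dR_n$ are all nonzero. The forms $d\eta_j$ and $d\log\widehat\rho_0$ extend holomorphically to $M'$, and they are closed by the identity theorem.

We integrate these forms on the universal cover $\widetilde M'$, starting from a point $\tilde o$ over $o$. This continues $\eta$ to a local biholomorphism $\widetilde M'\to\mathbb C^n$, and $\widehat\rho_0$ to a nowhere vanishing holomorphic function $f$. Define $e(z)\in\mathcal H$ by
\[
\langle\sigma,e(z)\rangle=f(z)\,(\sigma/\rho_0)(z),\qquad \sigma\in\mathcal H .
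\]
The map $e$ is antiholomorphic and nowhere zero on $\widetilde M'$. It equals $\sigma_{\eta(z)}$ near $\tilde o$, hence on the component $N$ of $\eta^{-1}(T)$ that contains $\tilde o$.

We claim that $N=\widetilde M'$. If not, take $z^*\in\partial N$, so that $x^*=\Re\eta(z^*)\in\partial D$. Choose a neighborhood of $z^*$ which $\eta$ maps biholomorphically onto a Euclidean ball $V$. As $V\cap T$ is connected, $\sigma_\eta$ extends from $V\cap T$ to a nowhere vanishing antiholomorphic map on $V$. By \eqref{eq:norm}, $\psi$ and $d\psi$ have finite limits at $x^*$.

Differentiating $F(x+\psi(x)v)=0$ gives $dF|_W=-dF(v)\,d\psi$. This relation passes to the limit point $x^*+\psi(x^*)v\in\partial C$. Since $dF\ne0$ there, $dF(v)\neq0$. So the line $x^*+\mathbb Rv$ meets $C$, and $x^*\in D$. This contradiction proves the claim.

A deck transformation changes $\eta$ by a constant $\lambda\in\mathbb C^n$, and these constants form a group. The vectors $\sigma_a$ and $\sigma_{a+\lambda}$ are proportional, because both represent evaluation at $o$ up to a factor. By \eqref{eq:k},
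\[
k(a)\,k(a+\Re\lambda)=|k(a+\lambda/2)|^2\le k(a+\Re\lambda/2)^2 .
\]
Strict convexity of $\psi$ forces $\lambda=iy$ with $y$ real, and then $|k(a+iy/2)|=k(a)$. But
\[
\log|k(a+iy/2)|=\psi(a)-\tfrac18\psi''(a)(y,y)+O(|y|^3),
\]
so no small $y\neq0$ has this property. The group is therefore discrete.
\end{proof}

\section{Rigidity of the kernel on the tube}\label{sec:rigid}

We keep the notation of Section \ref{sec:tube} and determine the possible vectors $v$.

\subsection{The peak function argument}

We use the classical principle that evaluation at a peak point is unbounded in $L^2$ unless the peak set has positive measure.

\begin{lemma}\label{peak}
We have $dF(v)<0$ at every point of $\partial C$.
\end{lemma}

\begin{proof}
Otherwise $dF(v)$ vanishes somewhere on the connected set $\partial C$. Identify the covectors that annihilate $v$ with $W^*=\mathbb R^n$. The Gauss map of $\partial C$ is a local diffeomorphism. Hence the outer conormals of $C$ that lie in $W^*$ form a nonempty open cone in $W^*$.

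Since $\Lambda$ is discrete, the group $\{\xi:\xi\cdot\Lambda\subset2\pi\mathbb Z\}$ contains a lattice of rank $n$, so it meets this cone. We obtain $\xi\ne0$ in that group and a point $x^*+\tau^*v\in\partial C$, with $x^*\in W$, such that
\[
\xi\cdot x<\xi\cdot x^*\qquad(x\in D).
\]
By Lemma \ref{develop}, the function $g=e^{\xi\cdot(\eta-x^*)}$ is single-valued on $M\setminus Z$ and satisfies $|g|<1$ there. It extends holomorphically to $M$. Thus $g^\nu\sigma_a\in\mathcal H$ for every $\nu\in\mathbb N$, and $\|g^\nu\sigma_a\|\to0$ by dominated convergence.

The identity
\[
\langle g^\nu\sigma_a,\sigma_\eta\rangle=e^{\nu\xi\cdot(\eta-x^*)}\,k\bigl((\eta+a)/2\bigr)
\]
holds near $a$, hence on $T$. We evaluate it at $x_t=(1-t)a+tx^*\in D$, $0\le t<1$. Convexity of $\overline C$ gives $\psi(x_t)\le(1-t)\psi(a)+t\tau^*$. So $\|\sigma_{x_t}\|\le A$ for a constant $A$ independent of $t$. Letting $t\to1$, we find
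\[
0<e^{\psi((a+x^*)/2)}\le A\,\|g^\nu\sigma_a\|\qquad\text{for all }\nu,
\]
which is a contradiction.
\end{proof}

Lemma \ref{peak} restricts $v$ as follows.
\begin{itemize}
\item In case (E), the vector $(e^{X_j})$ runs through the open simplex. So all $v_j\le0$.
\item In case (L), $dF(v)=v_0\sin X_0+\sum v_je^{X_j}$. Letting $X_0\to\pm\pi/2$ gives $v_0=0$. Taking $X_0=0$ then gives $v_j\le0$ for $j\ge1$.
\item In case (P), the variables $X_1,\dots,X_n$ are unconstrained on $\partial C$. So $v_j=0$ for $j>l$, $v_j\le0$ for $1\le j\le l$, and $v_0\ge0$.
\end{itemize}
Let $I=\{j:v_j<0\}$, and put $b_j=-v_j$ for $j\in I$. Put $b_*=v_0$ in case (P) and $b_*=0$ in the other cases. Then
\begin{equation}\label{eq:line}
F(X+\tau v)=\sum_{j\in I}e^{X_j-b_j\tau}-b_*\tau-r(X),\qquad r=\sum_{j\in I}e^{X_j}-F .
\end{equation}
The function $r$ does not depend on the $X_j$ with $j\in I$, and $\Psi(X)$ is the unique real zero $\tau$ of \eqref{eq:line}.

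\subsection{Proof of Theorem \ref{weighted}}

Since $e^{\Psi(x+tv)}=e^{-t}k(x)$, the function $e^\Psi$ extends holomorphically to the tube over $\widehat D$. In particular, its restriction to any real line contained in $\widehat D$ extends to an entire function. Let $e_0,\dots,e_n$ be the standard basis of $\mathbb R^{n+1}$, and fix $X\in\widehat D$.

\smallskip
\emph{Case $b_*>0$.} Here we are in case (P), and $\widehat D=\mathbb R^{n+1}$. Let $h$ be the entire extension of $t\mapsto e^{\Psi(X+te_0)}$, and let $G(\tau)=F(X+\tau v)$. Since $F(X+te_0+\tau v)=G(\tau)-t$, we have $h(G(\tau))=e^\tau$ for real $\tau$, hence on $\mathbb C$. Therefore
\[
-G'(\tau)=b_*+\sum_{j\in I}b_je^{X_j-b_j\tau}
\]
has no complex zeros. By Hadamard's factorization theorem it is a single exponential, so $I=\emptyset$. Thus $\Psi=F/b_*$. Each of $e^{\Re\zeta_j}=|e^{\zeta_j/2}|^2$ and $(\Re\zeta_j)^2$ is the potential of a flat metric in one variable, so $\omega$ is flat near $o$.

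\smallskip
\emph{Case $b_*=0$.} Here $I\neq\emptyset$, and $\widehat D=\{r>0\}$ is invariant under translation along every $e_j$ with $j\in I$. Let $h$ be the entire extension of $t\mapsto e^{\Psi(X+t\sum_{j\in I}e_j)}$, and put
\[
G(\tau)=\frac1{r(X)}\sum_{j\in I}e^{X_j-b_j\tau}.
\]
By \eqref{eq:line}, $h(-\log G(\tau))=e^\tau$ for real $\tau$. This identity continues along all paths in the connected set $\{G\ne0\}$. Differentiating it shows that $G'\neq0$ on that set. So $G/G'$ is entire, and it has finite order because $G$ and $G'$ do.

The quotient tends to $-1/\min b_j$ as $\Re\tau\to+\infty$ and to $-1/\max b_j$ as $\Re\tau\to-\infty$, uniformly in $\operatorname{Im}\tau$. By the Phragm\'en--Lindel\"of theorem for a strip, it is bounded, hence constant. So all the $b_j$ have a common value $b$, and
\[
\Psi=\frac1b\Bigl(\log\sum_{j\in I}e^{X_j}-\log r\Bigr).
\]

Let $q=|I|-1$ and $p=n-q$. The form $i\partial\bar\partial\Psi(\Re\zeta)$ is the pullback of $i\partial\bar\partial\psi(\Re\eta)$ under the projection along $\mathbb Cv$. Local coordinates on the quotient are given by $[e^{\zeta_j/2}]_{j\in I}\in\mathbb P^q$ together with the $p$ variables $\zeta_j$, $j\notin I$. The first logarithm is a potential of $\omega_+^q$.

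If $p=0$, then $r=1$. If $p\ge1$, then $-r$ has one of the forms (E), (L), (P) in $p$ variables. Undoing the substitutions in the proof of Lemma \ref{normal} turns $r$ into $1-|u|^2$, $(\Re u_0-|u'|^2)/|u_0|$ or $\Re u_0-|u'|^2$. So $-\log r$ is a potential of $\omega_-^p$. Hence $\omega=b^{-1}(\omega_-^p+\omega_+^q)$ near $o$.

\smallskip
Finally, let $M$ be a bounded domain. Every bounded holomorphic function $g$ on $M$ continues from $o$ to a bounded holomorphic function on $T$. To see this, put $\widehat g=\widehat{g\sigma_a}/\widehat{\sigma_a}$. By the identity theorem, $\widehat{g\sigma}=\widehat g\,\widehat\sigma$ for all $\sigma\in\mathcal H$, off the zeros of $\widehat{\sigma_a}$. Taking $\sigma=\sigma_\eta$ gives
\[
|\widehat g(\eta)|\,\|\sigma_\eta\|^2=|\langle g\sigma_\eta,\sigma_\eta\rangle|\le\|\sigma_\eta\|^2\sup_M|g| .
\]
So $\widehat g$ is bounded, and it extends across those zeros.

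In the flat case, and also when $q\ge1$, the set $D$ contains a real line through $a$. Then $T$ contains a complex line through $a$, on which every $\widehat g$ is constant by Liouville's theorem. This is impossible for the $n$ Euclidean coordinate functions, whose differentials at $o$ are independent. \qed

\subsection{Proof of Theorem \ref{main}}

We use the following results of Huang--Li \cite{HL} and Ebenfelt--Treuer--Xiao, in the form stated in \cite[\S1]{ETX}. Suppose that $\omega_\Omega=c\,f^*\omega_{\mathbb B^n}$ on a connected open subset of a bounded domain $\Omega\subset\mathbb C^n$, where $c>0$ and $f$ is a holomorphic map into $\mathbb B^n$.
\begin{itemize}
\item[(a)] If $n\ge2$, then $f$ extends to a biholomorphism $\Omega\to\mathbb B^n\setminus P$ with $P$ negligible.
\item[(b)] If $n\ge1$ and $\Omega$ is pseudoconvex, the same holds with $P$ closed and pluripolar.
\end{itemize}
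If the Bochner tensor vanishes on an open set, then $\omega_\Omega$ is spherical there, and Theorem \ref{weighted} supplies the hypothesis of (a). The converse holds because $\mathbb B^n\setminus P$ and $\mathbb B^n$ have the same Bergman kernel. \qed

\subsection{Proof of Theorem \ref{hartogs}}

Put $d=n+m$ and $\mu=s(n+1)$. If $\Omega$ is biholomorphic to $\mathbb B^n$, the transformation law of the Bergman kernel identifies $\Omega_{m,s}$ with
\[
\mathcal E_\mu=\{|z|^2+|w|^{2/\mu}<1\}.
\]
This is the ball when $\mu=1$, which proves sufficiency.

For necessity, note that $\Omega_{m,s}$ is bounded and pseudoconvex. The part $\Sigma_m=\{|w|^2K_\Omega^s=1\}$ of its boundary is real analytic and strongly pseudoconvex. We use two known facts about a bounded pseudoconvex domain in $\mathbb C^d$ that has a smooth strongly pseudoconvex boundary point.
\begin{itemize}
\item If $d\ge3$ and its Bergman metric has constant scalar curvature, then that metric is Einstein \cite[Theorem 1.1]{LL}.
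\item If its Bergman metric is Einstein, then the boundary is spherical near every such point, and the invariant $J=\det(g_{j\bar k})/K$ is identically equal to its value on $\mathbb B^d$ \cite[Theorem 2.9 and Lemma 3.2]{HHL}.
\end{itemize}
So $\Sigma_m$ is spherical. Since it is real analytic, its local CR equivalences with the sphere are biholomorphic by the reflection principle.

The hypersurface $\Sigma_1$ is the fixed set in $\Sigma_m$ of the involution that changes the signs of $w_2,\dots,w_m$. In a spherical chart around a fixed point, this involution is an automorphism of the ball. Its fixed set is then locally an affine subspace of dimension $n+1$, transverse to the sphere. Hence $\Sigma_1$ is spherical. The substitution $w_1=e^{-sz_0/2}$ shows that $\omega_\Omega$ is spherical.

By Theorem \ref{weighted} and (b), there is a biholomorphism $\Phi:\mathbb B^n\setminus P\to\Omega$ with $P$ closed and pluripolar. We show that $P$ is empty.

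The bounded map $\Phi$ extends holomorphically to $\mathbb B^n$. Put $h=\det\Phi'$, so that $\{h=0\}\subset P$. On the zero section, the Bergman metric of $\Omega_{m,s}$ pulls back to $i\partial\bar\partial\log K_0$, where $K_0$ is the Bergman kernel of $\mathbb B^n\setminus P$ for the bounded weight
\[
(K_\Omega\circ\Phi)^{-sm}=\mathrm{const}\cdot|h|^{2sm}(1-|z|^2)^{\mu m}.
\]
Fix an integer $\nu\ge sm$. If $f$ lies in this weighted Bergman space, then $h^\nu f$ is locally square integrable on $\mathbb B^n$, with local norms bounded by a multiple of $\|f\|$. It therefore extends across the pluripolar set $P$. It follows that
\[
|h|^{2\nu}K_0=\sum_j|f_j|^2,\qquad f_j\in\mathcal O(\mathbb B^n),
\]
with locally uniform convergence. The sum is positive where $h\ne0$, since the space contains the constants.

Suppose that $P\neq\emptyset$. If $h\neq0$ at some point of $P$, then $i\partial\bar\partial\log K_0$ extends smoothly across that point. Otherwise $P=\{h=0\}$. Near a regular point of this divisor, we divide all the $f_j$ by the highest common power of a local defining function. The new sum is positive at a generic point of the divisor, and the metric extends smoothly across such a point. In both cases the zero section, which is a closed submanifold, contains a divergent path of finite length. This contradicts completeness.

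So $\Omega$ is biholomorphic to $\mathbb B^n$, and $\Omega_{m,s}$ is biholomorphic to $\mathcal E_\mu$. This case falls within the setting of \cite{Mo}; we include a direct argument. For a bounded complete Reinhardt domain $\mathcal E\subset\mathbb C^d$, orthogonality of the monomials gives
\[
J_{\mathcal E}(0)=\frac{\operatorname{vol}\mathcal E}{m_1\cdots m_d},\qquad
m_j=\frac1{\operatorname{vol}\mathcal E}\int_{\mathcal E}|Z_j|^2 .
\]
Rescale the coordinates of $\mathcal E_\mu$ so that all the $m_j$ are equal and the volume is that of $\mathbb B^d$. The equality $J_{\mathcal E_\mu}(0)=J_{\mathbb B^d}(0)$ then says that $\int|Z|^2$ has the same value on the rescaled domain as on $\mathbb B^d$. Among sets of this volume, $\mathbb B^d$ is the only minimizer of that integral up to null sets. So $\mathcal E_\mu$ is an ellipsoid, and $\mu=1$. \qed

\end{document}
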